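\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumptions}{Assumption}

\def\C{{\mathbb C}}
\def\cFd{\mathcal F_d}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cAK{\mathcal A(\mathcal K)^\infty}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Carath\'eodory Interpolation by Hahn-Banach Extension]
{Non-Commutative Carath\'eodory Interpolation by Hahn-Banach Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{47A57 (Primary). 47A13, 46L52 (Secondary)}

\keywords{Carath\'eodory-Fej\'er interpolation, Matrix convex set,
Formal power series, Nilpotent tuple, Hahn-Banach theorem}

\begin{abstract}
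We give a short proof of Balasubramanian's Carath\'eodory-Fej\'er theorem
for matrix convex sets in $\C^d$. The interpolant of least norm is obtained
from one application of the Hahn-Banach extension theorem. The same argument
covers operator coefficients and infinite initial segments.
\end{abstract}

\maketitle

\section{Introduction}

The Carath\'eodory-Fej\'er interpolation problem (CFP) asks when a polynomial
$p$ of degree at most $n$ is the beginning of the Taylor series of an analytic
function bounded by one on the unit disc \cite{CF}, \cite{Sc}. One form of the
answer is that $\|p(T)\|\le 1$ must hold for all contractive matrices $T$ with
$T^{n+1}=0$, and that this condition suffices.

In this form the answer carries over to non-commuting variables.
Kalyuzhny\u{\i}-Verbovetzki\u{\i} \cite{KV} proved it for the non-commutative
polydisc, and Balasubramanian \cite{B} for all open, bounded, circled matrix
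convex sets containing a non-commutative neighborhood of $0$. The proof in
\cite{B} makes the bounded power series into an abstract operator algebra and
represents a quotient of it by the Blecher-Ruan-Sinclair theorem \cite{BRS}.
It returns to the domain by the Effros-Winkler separation theorem \cite{EW},
and uses two compactness arguments, one to attain the norm and one to reach
operator coefficients. A different route to free interpolation is available on
domains given by an inequality $\|Q(X)\|<1$. There Agler and McCarthy \cite{AM}
and Ball, Marx and Vinnikov \cite{BMV} proceed by cone separation and a lurking
isometry, and obtain a realization formula as well.

The purpose of this article is to prove the theorem of \cite{B} directly from
the definition of matrix convexity. Consider the functionals
$f\mapsto\langle f(X)\xi,\eta\rangle$, where $X$ is a nilpotent point of the
domain. Because of direct sums, they form a seminormed vector space. Because
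of compressions, the interpolation data define a bounded linear form on a
subspace. A Hahn-Banach extension of that form is the interpolant. The proof
needs no representation theorem, no defining inequality for the domain and no
compactness argument, and it never multiplies two power series.

The ingredients have a long history. Interpolation by duality and compression
to a semi-invariant subspace goes back to Sarason \cite{S}, and was developed
for dual algebras in \cite{M}, \cite{DP}, \cite{AP} and \cite{DH}. The distance
formula of Arias and Popescu \cite[Section 5]{AP} is the closest precedent for
Lemma \ref{lem:compress} below. That lemma is also a form of the familiar
reduction to a minimal realization \cite{Sch}. Szehr and Zarouf \cite{SZ}
obtain interpolants on the disc as Hahn-Banach extensions on a predual. Sampat
and Shalit \cite{SS} construct a predual for the bounded functions on a
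non-commutative operator ball from point evaluations, and Hartz and Wang
\cite{HW} describe a predual of the Schur-Agler space. Our seminorm imitates
Eymard's norm on coefficients of group representations \cite{E}. Finally,
tensoring with a truncated shift, as in Lemma \ref{lem:nilpotent}, is a known
way to test norms on nilpotent matrices; see \cite{K} and
\cite[Section 4.1]{HW}. What we contribute is the observation that, on the
space of functionals just described, these devices give the whole theorem at
once. No result from these papers is used in the proof.

Section \ref{sec:mconvex} fixes notation and states the scalar form of the
theorem. Section \ref{sec:functionals} introduces the space of functionals, and
Section \ref{sec:nilpotent} shows that nilpotent tuples determine the norm. The
theorem is proved, with operator coefficients, in Section \ref{sec:cfp}.
Section \ref{sec:further}, which is not needed for that proof, recovers the
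results of \cite{B} on infinite initial segments and extends them to all of the
domains considered here.

\section{Matrix Convex Sets and Formal Power Series}
\label{sec:mconvex}

\subsection{Matrix Convex Sets}
Write $M_n(\C^d)$ for the $d$-tuples of complex $n\times n$ matrices.
Operations on tuples are performed coordinatewise. A sequence $\cK=(\cK(n))$ of
sets $\cK(n)\subset M_n(\C^d)$ is {\it matrix convex} if
$X\oplus Y\in\cK(n+m)$ and $\alpha^*X\alpha\in\cK(k)$ whenever $X\in\cK(n)$,
$Y\in\cK(m)$ and $\alpha:\C^k\to\C^n$ is an isometry. We write $X\in\cK$ if $X$
lies in some $\cK(n)$. Since $\cK$ is invariant under unitary equivalence, this
notation makes sense for tuples on any non-zero finite-dimensional Hilbert
space, and $\cK$ is closed under compression to non-zero subspaces.

Let $N_\gamma$ consist of the matrix tuples with
$\|\sum_j X_jX_j^*\|<\gamma^2$. The hypotheses of \cite{B}, in force
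throughout, are the following.

\begin{assumptions}
\label{assume}
The set $\cK$ is matrix convex, and
\begin{itemize}
 \item[(a)] each $\cK(n)$ is open;
 \item[(b)] $\cK$ is circled: $\lambda X\in\cK$ if $X\in\cK$ and $|\lambda|=1$;
 \item[(c)] $N_\gamma\subset\cK\subset N_\Gamma$ for some $\gamma,\Gamma>0$.
\end{itemize}
\end{assumptions}

\subsection{Formal Power Series}
Let $\cFd$ be the semigroup of words in the letters $g_1,\dots,g_d$, including
the empty word $\emptyset$. For $w=g_{i_1}\cdots g_{i_k}$ put $|w|=k$ and
$X^w=X_{i_1}\cdots X_{i_k}$, with $X^\emptyset=I$. Fix a Hilbert space $\cU$,
and let $\cP$ be the vector space of all formal series
$f=\sum_{w\in\cFd}f_w w$ with $f_w\in B(\cU)$. Set
\[
  f_{[j]}(X)=\sum_{|w|=j}f_w\otimes X^w,\qquad
  f(X)=\sum_{j=0}^\infty f_{[j]}(X),
\]
the latter when the series converges in norm. The interpolating class $\cAK$
consists of those $f\in\cP$ for which $f(X)$ converges at every $X\in\cK$ and
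\[
  \|f\|=\sup\{\|f(X)\|: X\in\cK\}<\infty .
\]
A tuple $X$ is {\it nilpotent} if $X^w=0$ for all sufficiently long words $w$.
In that case $f(X)$ is a finite sum for every $f\in\cP$.

\subsection{The Main Result}
A set $\Lambda\subset\cFd$ is an {\it initial segment} if $w\notin\Lambda$
implies $g_jw\notin\Lambda$ and $wg_j\notin\Lambda$ for all $j$. A tuple $X$ is
{\it $\Lambda$-nilpotent} if $X^w=0$ for all $w\notin\Lambda$. When $\Lambda$
is finite, such a tuple is nilpotent. The supremum of an empty set of norms is
taken to be $0$.

\begin{theorem}[{\cite[Theorem 1]{B}}]
\label{thm:main}
Let $\cK$ satisfy Assumption \ref{assume}, let $\Lambda$ be a finite initial
segment, and let $p=\sum_{w\in\Lambda}p_ww$ have complex coefficients. The
following are equivalent.
\begin{itemize}
 \item[(i)] Some $f\in\cAK$ with $\|f\|\le1$ has $f_w=p_w$ for all
  $w\in\Lambda$.
 \item[(ii)] $\|p(X)\|\le 1$ for every $\Lambda$-nilpotent $X\in\cK$.
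\end{itemize}
\end{theorem}

This is a special case of Theorem \ref{thm:operator} below, in which $\cU$ and
$\Lambda$ are arbitrary.

\section{The Space $\cV$ of Linear Functionals}
\label{sec:functionals}

\subsection{The Seminorm}
A nilpotent $X\in\cK(n)$ and vectors $\xi,\eta\in\cU\otimes\C^n$ determine a
linear functional $[X,\xi,\eta]$ on $\cP$ by
\[
  [X,\xi,\eta](f)=\langle f(X)\xi,\eta\rangle .
\]
Let $\cV$ be the set of all these functionals, and for $\varphi\in\cV$ put
\[
  \nu(\varphi)=\inf\left\{\tfrac12\left(\|\xi\|^2+\|\eta\|^2\right):
     \varphi=[X,\xi,\eta]\right\}.
\]
For $a\in\C$ we have
\begin{align*}
  [X,\xi,\eta]+[X',\xi',\eta']&=[X\oplus X',\xi\oplus\xi',\eta\oplus\eta'],\\
  a^2[X,\xi,\eta]&=[X,a\xi,\bar a\eta].
\end{align*}
Hence $\cV$ is a vector space, $\nu$ is subadditive, and
$\nu(c\varphi)\le|c|\nu(\varphi)$ for $c\in\C$. Replacing $c\neq0$ by $1/c$
gives equality, so $\nu$ is a seminorm.

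\subsection{Coefficient Functionals}
For $w\in\cFd$ and $u,v\in\cU$, let
$\delta_{w,u,v}(f)=\langle f_wu,v\rangle$.

\begin{lemma}
\label{lem:coefficients}
The functionals $\delta_{w,u,v}$ belong to $\cV$ and span it. If $0<t<\gamma$
and $u,v$ are unit vectors, then $\nu(\delta_{w,u,v})\le t^{-|w|}$.
\end{lemma}

\begin{proof}
Let $w=g_{i_1}\cdots g_{i_k}$. On $\C^{k+1}$, with orthonormal basis
$e_0,\dots,e_k$, define
\[
   X_j=t\sum_{m:\ i_m=j}e_{m-1}e_m^*,\qquad 1\le j\le d.
\]
This tuple is nilpotent, and it lies in $\cK$ because
$\sum_jX_jX_j^*\le t^2I$. The number $\langle X^{w'}e_k,e_0\rangle$ equals
$t^k$ if $w'=w$, and is zero otherwise. Thus
$[X,u\otimes e_k,v\otimes e_0]=t^k\delta_{w,u,v}$, which proves membership and
the estimate.

Conversely, for any $[X,\xi,\eta]\in\cV$, write $\xi=\sum_iu_i\otimes x_i$ and
$\eta=\sum_ju_j\otimes y_j$ with $(u_i)$ a finite orthonormal family in $\cU$.
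Then
\begin{equation}
\label{eq:expand}
  [X,\xi,\eta]=\sum_{w,i,j}\langle X^wx_i,y_j\rangle\,\delta_{w,u_i,u_j},
\end{equation}
and the sum is finite since $X$ is nilpotent.
\end{proof}

\subsection{Compression to a $\Lambda$-nilpotent Tuple}
Given an initial segment $\Lambda$, let
\[
  \cI=\{f\in\cP: f_w=0\text{ for all }w\in\Lambda\}.
\]

\begin{lemma}
\label{lem:compress}
Suppose $\varphi=[X,\xi,\eta]$ is non-zero and vanishes on $\cI$. Then
$\varphi=[Z,\xi',\eta']$, where $Z\in\cK$ is both nilpotent and
$\Lambda$-nilpotent, $\|\xi'\|\le\|\xi\|$ and $\|\eta'\|\le\|\eta\|$.
\end{lemma}

\begin{proof}
Write $\xi$ and $\eta$ as in \eqref{eq:expand}, and set
\[
  \cM=\spn\{X^wx_i: w\in\cFd,\ \text{all } i\},\qquad
  \cM_0=\spn\{X^wx_i: w\notin\Lambda,\ \text{all } i\}.
\]
Clearly $\cM$ is invariant under $X$. Since $\Lambda$ is an initial segment,
$\cM_0$ is also invariant, and $X^w\cM\subset\cM_0$ for $w\notin\Lambda$.
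Applying $\varphi$ to the monomial $(u_ju_i^*)w\in\cI$ gives
$\langle X^wx_i,y_j\rangle=0$ for $w\notin\Lambda$. Thus every $y_j$ is
orthogonal to $\cM_0$.

Let $P$ be the orthogonal projection onto $\cE=\cM\ominus\cM_0$, and let
$Z=PX|_{\cE}$. If $x\in\cM$, then $x-Px\in\cM_0$, so $PX_k(x-Px)=0$; that is,
$PX_kx=Z_kPx$. By induction,
\[
   PX^wx=Z^wPx\qquad(x\in\cM,\ w\in\cFd).
\]
It follows that $Z^w=0$ whenever $X^w=0$ or $w\notin\Lambda$. Moreover,
$X^wx_i-PX^wx_i$ lies in $\cM_0$, which is orthogonal to $y_j$, so
\[
  \langle X^wx_i,y_j\rangle=\langle PX^wx_i,y_j\rangle
   =\langle Z^wPx_i,Py_j\rangle .
\]
As $\varphi\ne0$, the space $\cE$ is non-zero, and so $Z\in\cK$. By
\eqref{eq:expand}, $\varphi=[Z,(I\otimes P)\xi,(I\otimes P)\eta]$.
\end{proof}

\section{Nilpotent Tuples and the Norm on $\cAK$}
\label{sec:nilpotent}

The next lemma is the only place where $\cK$ needs to be open and circled.

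\begin{lemma}
\label{lem:nilpotent}
Let $f\in\cP$ and $C<\infty$. If $\|f(Y)\|\le C$ for every nilpotent
$Y\in\cK$, then $f\in\cAK$ and $\|f\|\le C$.
\end{lemma}

\begin{proof}
Fix $X\in\cK$ and $m\ge1$. The $m\times m$ nilpotent shift $J$ is a compression
of the cyclic shift $R$ on $\C^{m+1}$. Diagonalizing the unitary $R$ shows that
$X\otimes R$ is unitarily equivalent to a direct sum of tuples $\lambda X$ with
$|\lambda|=1$. So $X\otimes R$ lies in $\cK$, and hence so does its nilpotent
compression $X\otimes J$. Therefore the block Toeplitz matrix
\[
   f(X\otimes J)=\sum_{j=0}^{m-1}f_{[j]}(X)\otimes J^j
\]
has norm at most $C$. Take its corner entry, and also its compression to the
unit vector $m^{-1/2}(1,\dots,1)\in\C^m$, to obtain
\begin{equation}
\label{eq:fejer}
  \|f_{[m-1]}(X)\|\le C,\qquad
  \Big\|\sum_{j=0}^{m-1}\Big(1-\frac jm\Big)f_{[j]}(X)\Big\|\le C .
\end{equation}
Since $\cK$ is open, $rX\in\cK$ for some $r>1$. The first inequality, applied
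to $rX$, gives $\|f_{[j]}(X)\|\le Cr^{-j}$ for all $j$. Thus $f(X)$ converges
absolutely, and letting $m\to\infty$ in the second inequality gives
$\|f(X)\|\le C$.
\end{proof}

\section{The Carath\'eodory-Fej\'er Interpolation Problem}
\label{sec:cfp}

Let $\Lambda$ be any initial segment, and let
$p=\sum_{w\in\Lambda}p_ww\in\cP$. Call $f\in\cAK$ an {\it interpolant} if
$f_w=p_w$ for all $w\in\Lambda$, and put
\begin{equation}
\label{eq:C}
  C=\sup\{\|p(X)\|: X\in\cK\text{ is nilpotent and $\Lambda$-nilpotent}\}.
\end{equation}

\begin{theorem}
\label{thm:operator}
Every interpolant has norm at least $C$. If $C<\infty$, then there is an
interpolant of norm exactly $C$.
\end{theorem}

\begin{proof}
An interpolant agrees with $p$ at each tuple in \eqref{eq:C}, which proves the
first statement.

Suppose $C<\infty$, and let $\cW\subset\cV$ be the subspace of functionals that
vanish on $\cI$. If $\varphi=[X,\xi,\eta]\in\cW$ is non-zero, then by Lemma
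\ref{lem:compress},
\[
  |\varphi(p)|=|\langle p(Z)\xi',\eta'\rangle|\le C\|\xi\|\,\|\eta\|
  \le \tfrac C2\left(\|\xi\|^2+\|\eta\|^2\right).
\]
Taking the infimum over representations gives $|\varphi(p)|\le C\nu(\varphi)$
on $\cW$. By the Hahn-Banach theorem, the linear form
$\varphi\mapsto\varphi(p)$ on $\cW$ extends to a linear form $F$ on $\cV$ with
$|F|\le C\nu$.

For each word $w$, the sesquilinear form $(u,v)\mapsto F(\delta_{w,u,v})$ is
bounded by Lemma \ref{lem:coefficients}. So there is $f_w\in B(\cU)$ with
\[
   \langle f_wu,v\rangle=F(\delta_{w,u,v})\qquad(u,v\in\cU).
\]
Let $f=\sum_wf_ww$. If $w\in\Lambda$, then $\delta_{w,u,v}\in\cW$, and hence
$f_w=p_w$. The identity $\varphi(f)=F(\varphi)$ holds for the functionals
$\delta_{w,u,v}$, and therefore on their span $\cV$. Consequently, for
nilpotent $X\in\cK$ and unit vectors $\xi,\eta$,
\[
  |\langle f(X)\xi,\eta\rangle|=|F([X,\xi,\eta])|\le C\nu([X,\xi,\eta])\le C .
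\]
By Lemma \ref{lem:nilpotent}, $f\in\cAK$ and $\|f\|\le C$.
\end{proof}

When $\Lambda$ is finite, $C$ is the supremum of $\|p(X)\|$ over all
$\Lambda$-nilpotent $X\in\cK$, and it is finite because $\cK$ is bounded. In
this case Theorem \ref{thm:operator} gives the operator version
\cite[Theorem 5]{B}, without the assumption that $\cU$ is separable. Taking
$\cU=\C$ proves Theorem \ref{thm:main}.

\section{Infinite Initial Segments and Operator Domains}
\label{sec:further}

Theorem \ref{thm:operator} already applies to infinite $\Lambda$. In \cite{B}
that case is stated for the polydisc and the mixed ball, with tuples of
operators in place of matrices. We now deduce this formulation.

Fix an infinite-dimensional Hilbert space $\cH$. Let $\cK(\cH)$ be the set of
$T\in B(\cH)^d$ such that, for some $r>1$, all finite-dimensional compressions
of $rT$ lie in $\cK$. The compressions of $T$ then lie in $\cK$ too, since each
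$\cK(n)$ is convex and contains $0$. If $\cK$ is the matrix polydisc
$\{\max_j\|X_j\|<1\}$ or the matrix mixed ball $\{\|(X_{ij})\|<1\}$, then
$\cK(\cH)$ is the set of operator tuples satisfying the same inequality.

\begin{corollary}
\label{cor:operator}
Suppose $C<\infty$, and let $f$ be an interpolant of norm $C$. Then $f(T)$
converges for all $T\in\cK(\cH)$, and
\[
  \sup_{T\in\cK(\cH)}\|f(T)\|
  =\sup\{\|p(T)\|: T\in\cK(\cH)\text{ is $\Lambda$-nilpotent}\}=C .
\]
\end{corollary}

\begin{proof}
Let $q\in\cP$ be a polynomial of degree at most $m$, and suppose that all
finite-dimensional compressions of $T$ lie in $\cK$. Let
$\xi,\eta\in\cU\otimes\cH_0$, where $\cH_0\subset\cH$ is non-zero and
finite-dimensional. If $Z$ is the compression of $T$ to
$\spn\{T^wh: h\in\cH_0,\ |w|\le m\}$, then
$\langle q(T)\xi,\eta\rangle=\langle q(Z)\xi,\eta\rangle$. Such vectors are
dense, so $\|q(T)\|\le\|q\|$.

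Hence, for $T\in\cK(\cH)$, the inequalities \eqref{eq:fejer} hold at $T$ and at
$rT$ for some $r>1$. As in Lemma \ref{lem:nilpotent}, $f(T)$ converges and
$\|f(T)\|\le C$. If $T$ is $\Lambda$-nilpotent, then $p_{[j]}(T)=f_{[j]}(T)$ for
every $j$, so $p(T)$ converges and equals $f(T)$. Finally, if $X$ is one of the
tuples in \eqref{eq:C}, then $X\oplus0$, acting on $\cH$, is a
$\Lambda$-nilpotent element of $\cK(\cH)$, and $\|p(X\oplus0)\|\ge\|p(X)\|$.
\end{proof}

If $p$ itself is bounded on $\cK(\cH)$, then the last inequality shows that
$C<\infty$. Thus Corollary \ref{cor:operator} contains \cite[Theorem 6]{B} and
its analogue for the mixed ball.

\end{document}
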